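# The cohomological Hall algebra of a 3-Calabi–Yau category is a localised bialgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davison proved that the cohomological Hall algebra of a quiver with potential is a localised bialgebra. We extend this theorem to 3-Calabi–Yau categories, whose moduli stacks are only locally critical loci, and we identify the braiding with the Euler class of RHom. In the symmetric case we show that the coproduct determines the BPS Lie algebra and the whole perverse filtration. This last result is new already for quivers with nonzero potential.

## 1. Introduction

### 1.1 Previous results

Davison [Da] constructed a localised coproduct on the Kontsevich–Soibelman cohomological Hall algebra (CoHA) of a quiver with potential $(Q,W)$, and proved that it is compatible with the product. Jindal, Kaubrys and Latyntsev [JKL] obtained the corresponding vertex bialgebra, following Joyce, and showed that its coproduct is the series expansion of Davison's. Both constructions use the smooth ambient stack of representations of $Q$.

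Kinjo, Park and Safronov [KPS], and independently Descombes [De], constructed the Hall product for 3-Calabi–Yau categories, where no such ambient stack is available. To my knowledge, Davison's theorem had not been extended to that setting.

The coproduct was introduced in order to prove a PBW theorem. Such theorems are proved in [DM] and [BDIKP], with the generators (the BPS Lie algebra) defined by a perverse filtration. For $W=0$, a PBW theorem also follows from the vertex structure [DoM, JKL], and Jindal and Neguț [JN] describe the perverse filtration by degree bounds. For general $W$, they obtain necessary conditions only.

### 1.2 Setting

We work over $\mathbb C$, with rational coefficients. Fix a 3-Calabi–Yau dg category of finite type. Let $\mathfrak M$ be the classical truncation of an open substack of its moduli stack, parametrising an extension-closed abelian subcategory. We assume the hypotheses of [KPS, Theorem A], including a choice of strong orientation data. Put $\Gamma=\pi_0(\mathfrak M)$. We also assume the following.

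**(M1)** The zero object is a connected component. The stack $\mathfrak F_{\gamma_1,\dots,\gamma_k}$ of flags with graded pieces of classes $\gamma_i\in\Gamma$ is proper and representable over $\mathfrak M$.

**(M2)** Each component $\mathfrak M_\gamma$ is the union of an increasing sequence of open substacks $[X/GL_r]$, with $X$ quasi-projective and the action linearised.

Examples are finite-dimensional modules over Jacobi algebras, local systems on closed spin 3-manifolds, and compactly supported sheaves on local curves and local surfaces. Coherent sheaves on a projective Calabi–Yau threefold are an example whenever strong orientation data are given.

Let $\varphi$ be the Donaldson–Thomas perverse sheaf. The CoHA is $H=\bigoplus_\gamma H^*(\mathfrak M_\gamma,\varphi)$, with product $m$. For a family $E:S\to\mathfrak M$ write $\Phi(E)=E^*\varphi$, and write $a(E)$ for the pullback of a class $a$. We write $Ez$ for the twist of $E$ by a torus character $z$, and identify characters with their first Chern classes.

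Put $R_n=\mathbb Q[z_1,\dots,z_n][(z_i-z_{i'})^{-1}:i\ne i']$. The localised tensor power $H^{[n]}$ is graded by cohomological degree and by $\Gamma$. An element of class $\gamma$ is a rule assigning an element of
$$H^*(S,\Phi(E_1)\otimes\dots\otimes\Phi(E_n))\otimes R_n$$
to all families $E_1,\dots,E_n$ of total class $\gamma$, compatibly with pullback. Here and below, $S$ is a separated algebraic space of finite type. If the $\mathfrak M_\gamma$ are of finite type, Borel approximation identifies $H^{[n]}$ with the completion of $H^{\otimes n}\otimes R_n$ in which the $z$-degree may tend to $-\infty$.

### 1.3 Results

**Theorem 1.** There are canonical maps $\Delta_n(z_1,\dots,z_n):H\to H^{[n]}$ and a canonical braiding $\beta:\Phi(E_1)\otimes\Phi(E_2)\to\Phi(E_2)\otimes\Phi(E_1)$, with coefficients in $R_2$, with the following properties.

(a) The braiding is involutive, satisfies the braid relation, and satisfies $\beta(m\otimes1)=(1\otimes m)\beta_{12}\beta_{23}$.

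(b) We have $\Delta_1(0)=\mathrm{id}$. The part of $\Delta_n$ with class $0$ in one slot is $\Delta_{n-1}$ with $1$ inserted. Applying $\beta_{i,i+1}$ to $\Delta_n$ exchanges $z_i$ and $z_{i+1}$.

(c) Coassociativity holds:
$$(1\otimes\Delta_l(y)\otimes1)\,\Delta_k(z)=\Delta_{k+l-1}(z_1,\dots,z_i+y_1,\dots,z_i+y_l,\dots,z_k).\tag{1}$$
Here $\Delta_l$ acts in slot $i$, and each $(z_i+y_s-z_{i'})^{-1}$ is expanded in powers of $y_s$.

(d) For $c\in H^*(\mathfrak M)$ and $a,b\in H$,
$$\Delta_n(ca)=c\big(\textstyle\bigoplus_iE_iz_i\big)\Delta_n(a),\qquad \Delta_n(ab)=m^{\otimes n}\beta_{\rm sh}\big(\Delta_n(a)\otimes\Delta_n(b)\big).$$
Here $\beta_{\rm sh}$ is the composite of braidings from the order $a_1\dots a_nb_1\dots b_n$ to the order $a_1b_1\dots a_nb_n$.

For a perfect complex $P$ and a nonzero character $w$, put $e(Pw)=\sum_kc_k(P)w^{\operatorname{rk}P-k}$.

**Theorem 2.** There are signs $\epsilon(\gamma_1,\gamma_2)$ such that
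$$\beta=\epsilon(\gamma_1,\gamma_2)\;\mathrm{flip}\circ e\big(\mathrm{RHom}(E_1z_1,E_2z_2)[1]\big).$$
For a quiver with potential, $\Delta_2=\pm e(\mathrm{RHom}_Q(E_1z_1,E_2z_2))\cdot\oplus^*$, where $\oplus^*$ is pullback in vanishing cycle cohomology along $E_1z_1\oplus E_2z_2$.

The last formula is the coproduct of [JKL]. So for quivers, Theorems 1 and 2 reduce to Davison's theorem, up to sign conventions.

Call $\mathfrak M$ *symmetric* if the Euler form vanishes on $\Gamma$, each $\mathfrak M_\gamma$ is of finite type, and each $\gamma$ has finitely many ordered decompositions into nonzero classes. Then the leading term $\tau$ of $\beta$ is a signed flip. For $\gamma\neq0$, choose $u\in H^2(\mathfrak M_\gamma)$ with $u(Ez)=u(E)+z$; such a class exists by §5. Let $\bar\Delta_k$ be the part of $\Delta_k$ in which all $k$ classes are nonzero, with $\bar\Delta_0$ the counit. Define
$$\mathfrak g=\{a:\Delta_2(z,0)a=a\otimes1+1\otimes a+O(z^{-1})\},$$
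$$F_nH=\{a:\deg_z\bar\Delta_ka\le (n-k)/2\ \text{ for all }k\ge0\}.$$

**Theorem 3.** Let $\mathfrak M$ be symmetric.

(a) We have $F_1H=\mathbb Q\oplus\mathfrak g$, the space $\mathfrak g$ is closed under the $\tau$-commutator, and $\operatorname{gr}^FH\cong\operatorname{Sym}_\tau(\mathfrak g[u])$ as algebras.

(b) Whenever the PBW theorem of [DM] or [BDIKP] applies (see (P) in §5), $\mathfrak g$ is the BPS Lie algebra and $F$ is the perverse filtration.

Part (a) uses neither the decomposition theorem nor a good moduli space.

For a symmetric quiver with any potential, part (b), Theorem 2 and (1) give an explicit criterion. A class of dimension vector $d\neq0$ has perverse degree at most $n$ if and only if, for every decomposition $d=d_1+\dots+d_k$ into nonzero vectors, its pullback along $\bigoplus E_iz_i$ has $z$-degree at most
$$\frac{n-k}2-\sum_{i<i'}\chi_Q(d_i,d_{i'}).$$
For $W=0$ this is the criterion of [JN].

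I do not treat Hodge structures, non-open Serre subcategories, or the auxiliary torus actions allowed in [JKL, JN].

Three ideas are borrowed. Localisation on spaces of flags comes from [Da]. Defining a braiding as the ratio of two attracting maps comes from Maulik and Okounkov [MO]. The filtration $F$ is modelled on [JN].

## 2. Preliminaries

Tensor products of $\Gamma$-graded objects are twisted by the Euler form, as in [Da, §3.1], so that $m$ is associative and of degree zero. Section 3 never uses the symmetry of the tensor product, so it does not depend on sign conventions. Shifts are suppressed.

Let $\mathrm{gr}:\mathfrak F\to\mathfrak M^k$ and $\mathrm{ev}:\mathfrak F\to\mathfrak M$ send a flag to its graded pieces and to its total object. We use the following results from [KPS, Theorems A and B and their constructions]; see also [De].

**(K1)** There are isomorphisms $\zeta:\varphi^{\boxtimes k}\to\mathrm{gr}_*\mathrm{ev}^!\varphi$, associative under refinement of flags. For $k>2$ they are iterates of the case $k=2$.

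Let $\theta:\mathrm{gr}^*\varphi^{\boxtimes k}\to\mathrm{ev}^!\varphi$ be the adjoint of $\zeta$. By the contraction lemma, $\mathrm{gr}_*$ is pullback along the section of split flags. Hence $\theta$ is an isomorphism along that section.

For a family $E$, let $p:\mathrm{Fl}_{\gamma_1,\dots,\gamma_k}(E)\to S$ be its space of flags, with universal graded pieces $G_t$. Adjunction and proper base change turn $\theta$ into maps
$$m_k(E):p_*(\Phi(G_1)\otimes\dots\otimes\Phi(G_k))\to\Phi(E).$$
They are associative and unital, and $m_2$ induces the Hall product.

**(K2)** Let $X$ be an oriented affine d-critical scheme with a $\mathbb G_m$-action preserving this structure. Let $X^0\xrightarrow{s_\pm}X^\pm\xrightarrow{i_\pm}X$ be its fixed, attracting and repelling loci. There are isomorphisms $\zeta_\pm:\varphi_{X^0}\to s_\pm^*i_\pm^!\varphi_X$ with these properties:

- They are compatible with Thom–Sebastiani products, and they are the pullbacks of $\zeta$ along smooth equivariant charts of $\mathfrak M$.
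- On an invariant critical chart $X=\mathrm{Crit}(f)\subset U$, the sheaf $\varphi_X$ is $\phi_f\mathbb Q_U$ twisted by a sign local system. There $\zeta_\pm$ is obtained by commuting $\phi_f$ with hyperbolic restriction and using the Thom isomorphism for $U^\pm\subset U$.

We need (K2) only up to locally constant signs. We also use that Donaldson–Thomas sheaves are Verdier self-dual [BBBJ] and, like vanishing cycle sheaves on critical loci, have full support.

**Lemma 2.1.** For a line bundle $L$ on the base there is a canonical identification $\Phi(E\otimes L)=\Phi(E)$, compatible with products of line bundles and with the maps $m_k$.

*Proof.* Pullback from $\mathfrak M\times B\mathbb G_m$ to $\mathfrak M$ is fully faithful on perverse sheaves. So the pullbacks of $\varphi$ along the action and along the projection are canonically isomorphic. The compatibility with products of line bundles and the compatibility with $\zeta$ are equalities between maps of perverse sheaves. They hold by the same faithfulness. ∎

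For a torus $T$ and a finite set $\Sigma$ of nonzero characters, *localising* a $T$-equivariant bounded constructible derived category means inverting $\Sigma$ in its graded Hom spaces.

**Lemma 2.2.** Let $i:Z'\to Z$ be a closed invariant subspace of a separated $T$-space of finite type. Suppose that the connected stabiliser of each point outside $Z'$ is killed by an element of $\Sigma$. Then $i_*i^!A\to A\to i_*i^*A$ become isomorphisms after localisation, for every $A$.

*Proof.* A power of $\prod_{w\in\Sigma}w$ vanishes in $H_T^*(Z\setminus Z')$, by the usual stratification by stabilisers [AB]. It therefore kills both cones, which are pushed forward from $Z\setminus Z'$. ∎

## 3. Proof of Theorem 1

Let $E_1,\dots,E_n$ be families over $S$. Let $T=\mathbb G_m^n$ have characters $z_i$, and put $E=\bigoplus E_iz_i$. We localise at $\Sigma=\{z_i-z_{i'}:i\neq i'\}$.

### 3.1 Split flags

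Call a flag in $E$ *split* if it is a direct sum of flags in the $E_i$. The split flags form the $T$-fixed locus of $\mathrm{Fl}_{\gamma_1,\dots,\gamma_k}(E)$. This locus is the disjoint union of the spaces
$$C_\alpha=\prod_{i}\mathrm{Fl}_{\alpha_{1i},\dots,\alpha_{ki}}(E_i)\qquad(\text{fibre product over }S),$$
where $\alpha$ runs over $k\times n$ matrices of classes with row sums $\gamma_t$. By (M1), only finitely many $C_\alpha$ are nonempty.

If the $z_i$ are pairwise distinct on the stabiliser of a flag, then weight decomposition shows that the flag is split. So Lemma 2.2 applies, and the source of $m_k(E)$ is the direct sum of contributions from the $C_\alpha$. Write
$$\mu_\alpha:p_*\big((\Phi(G_1)\otimes\dots\otimes\Phi(G_k))|_{C_\alpha}\big)\to\Phi(E)$$
for the corresponding summand of $m_k(E)$. It commutes with base change.

**Lemma 3.1.** Let $\alpha''$ be a block of $l$ consecutive rows of $\alpha$, and let $\alpha'$ be obtained by replacing this block with its sum. Then
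$$\mu_\alpha=\mu_{\alpha'}\circ(1\otimes\mu_{\alpha''}\otimes1),$$
where $\mu_{\alpha''}$ is formed over $C_{\alpha'}$ for the merged graded piece $G$.

*Proof.* The finer flag space is the space of flags in $G$ over the coarser one. Associativity says that $m_k(E)=m_{k-l+1}(E)\circ(1\otimes m_l(G)\otimes1)$. By Lemma 2.2, the morphism $1\otimes m_l(G)\otimes1$ is the direct sum of its restrictions to the spaces $C_{\alpha'}$. By proper base change, each restriction is $1\otimes m_l(G|_{C_{\alpha'}})\otimes1$. Its summand for $\alpha''$ is the contribution of $C_\alpha$. ∎

For a diagonal matrix we have $C_\alpha=S$, and $\mu_\alpha$ is a map
$$j_n:\Phi(E_1)\otimes\dots\otimes\Phi(E_n)\to\Phi(E).$$

**Proposition 3.2.** The map $j_n$ is an isomorphism in the localised category.

*Proof.* Invertibility means that a cone is killed by a power of $\prod_{w\in\Sigma}w$. It is preserved by base change and can be tested on a finite stratification of $S$.

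By (M2) we may assume that $E$ takes values in $[X/GL_r]$. After stratifying, the weight summands of the associated vector bundle are trivial. Then $T$ acts on $X$ through a homomorphism to $GL_r$, and our families are pulled back from $X^T$. So it suffices to treat a neighbourhood of a point $x\in X^T$. Replace $X$ by an invariant affine neighbourhood of $x$.

The weights of $\mathrm{Ext}^1(E_x,E_x)$ lie in $\Sigma\cup\{0\}$. Choose eigenfunctions whose differentials form a basis of the part of $T_x^*X$ with other weights. These differentials remain independent on the fibre of $X\to\mathfrak M$ through $x$. Their common zero locus is therefore smooth over $\mathfrak M$ near $x$, and it contains $X^T$. Replace $X$ by this locus. By Nakayama's lemma, after shrinking $X$, the ideal of $X^T$ is generated by eigenfunctions with weights in $\Sigma$.

Lemma 2.2 now applies to $\iota:X^T\to X$. It also applies to the locus of split flags over $X^T$ inside the flag space $p:Z\to X$. Let $s:X^T\to Z$ be the flag with graded pieces $E_1z_1,\dots,E_nz_n$. It is open and closed in that locus.

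Write $\varphi_X$ for the pullback of $\varphi$. Then $j_n=j^0\circ s^*\theta$, where $j^0:s^*p^!\varphi_X\to\iota^*\varphi_X$ is a summand of the counit $p_*p^!\to\mathrm{id}$. By (K1), $s^*\theta$ is invertible. The composite
$$\iota^!\varphi_X=s^!p^!\varphi_X\longrightarrow s^*p^!\varphi_X\xrightarrow{\ j^0\ }\iota^*\varphi_X$$
is the natural map $\iota^!\to\iota^*$. Both this composite and its first arrow are invertible by Lemma 2.2. Hence $j^0$ is invertible. ∎

Define
$$\Delta_n(a)(E_1,\dots,E_n)=j_n^{-1}\big(a(E)\big),\qquad \beta=j_{E_2z_2,E_1z_1}^{-1}\circ j_{E_1z_1,E_2z_2}.$$
Linearity over $H^*(\mathfrak M)$ and the counit statements in (b) are immediate.

### 3.2 Braiding and multiplicativity

Fix a type of flag in each $E_i$. A *word* is a total ordering of all the resulting graded pieces that respects the order within each $E_i$. A word $w$ defines a matrix with one piece in each row, and hence a map $\mu_w$. Lemma 3.1 gives two rules.

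**(W1)** If $w$ lists the pieces of $E_1$, then those of $E_2$, and so on, then $\mu_w=j_n\circ(m\otimes\dots\otimes m)$.

**(W2)** If $w'$ is obtained from $w$ by exchanging adjacent pieces $G,G'$ belonging to different $E_i$, then $\mu_w=\mu_{w'}\circ\beta_{G,G'}$.

For (W2), merging the two rows gives the same matrix $\alpha'$ for both words. Thus $\mu_w=\mu_{\alpha'}j_{G,G'}$ and $\mu_{w'}=\mu_{\alpha'}j_{G',G}$.

Apply (W2) to one-step flags. It says that $\beta_{i,i+1}$ is the ratio of the isomorphisms $j_n$ for two adjacent orderings. This proves involutivity, the braid relation, and the last assertion of (b).

For a two-step flag in $E_1$ with pieces $A,B$, the rules give
$$j_{E_1,E_2}(m\otimes1)=\mu_{ABE_2}=\mu_{E_2AB}\,\beta_{12}\beta_{23}=j_{E_2,E_1}(1\otimes m)\beta_{12}\beta_{23}.$$
This completes (a).

For (d), let $\alpha$ run over the $2\times n$ matrices whose row sums are the classes of $a$ and $b$. On $C_\alpha$, let $A_i,B_i$ be the graded pieces of $E_i$. Then
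$$\begin{aligned}
(ab)(E)&=\sum_\alpha\mu_\alpha\Big(a\big(\textstyle\bigoplus A_iz_i\big)\otimes b\big(\bigoplus B_iz_i\big)\Big)\\
&=\sum_\alpha\mu_\alpha(j_n\otimes j_n)(\Delta_na\otimes\Delta_nb)\\
&=\sum_\alpha\mu_{A_1\dots A_nB_1\dots B_n}(\Delta_na\otimes\Delta_nb)&&\text{by Lemma 3.1}\\
&=\sum_\alpha\mu_{A_1B_1\dots A_nB_n}\,\beta_{\rm sh}(\Delta_na\otimes\Delta_nb)&&\text{by (W2)}\\
&=j_n\,m^{\otimes n}\beta_{\rm sh}(\Delta_na\otimes\Delta_nb)&&\text{by (W1).}
\end{aligned}$$
All these sums are finite. Applying $j_n^{-1}$ proves (d).

### 3.3 Coassociativity

Let $T'$ be a second torus, with characters $y_1,\dots,y_l$. Write $E=\bigoplus_{t=1}^kE'_tz_t$, where $E'_i=\bigoplus_sE_{i,s}y_s$. Lemmas 2.1 and 3.1 give
$$j_{k+l-1}=j'\circ(1\otimes j_l(y)\otimes1),$$
where $j'$ is the summand of $m_k(E)$ at the flag with pieces $E'_tz_t$.

This flag is also open and closed in the locus of flags that are split for the coarser decomposition $\bigoplus E'_tz_t$. Lemma 2.2, applied to that locus, shows that $j'$ is defined without inverting the $y_s-y_{s'}$.

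Start from the identity $j'(1\otimes j_l\otimes1)\Delta_{k+l-1}(a)=a(E)$. Multiply by a large power of $\prod(y_s-y_{s'})$, so that it holds without these denominators. Then pull back along $(\mathbb P^N)^l\to BT'$. The $y_s$ become nilpotent, so the remaining denominators are expanded in $y$. The map $j'$ becomes the isomorphism $j_k$ for the families $E'_t$ over $S\times(\mathbb P^N)^l$.

Apply $j_k^{-1}$, let $N\to\infty$, and divide by the chosen power. We find that $1\otimes j_l\otimes1$ sends the expansion of $\Delta_{k+l-1}(a)$ to $\Delta_k(a)(E'_1,\dots,E'_k)$. Applying $j_l^{-1}$ gives (1). ∎

## 4. Proof of Theorem 2

The theorem is an equality of morphisms of positive cohomological degree, so it cannot be checked on a cover by critical charts. We reduce it to a neighbourhood of a diagonal, and construct a single critical chart containing that diagonal.

By Lemma 2.1 we may put $z_1=z$ and $z_2=0$. Throughout this section, a sign $\pm$ in front of a formula is locally constant.

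### 4.1 Reduction to affine schemes

A *chart* is an affine $\mathbb G_m$-scheme $X$ with an equivariant family $E$, such that $h:X\to\mathfrak M$ is smooth and $E=E_1z\oplus E_2$ on $Y=X^0$. Let $T_h$ be the relative tangent bundle. Superscripts $+,0,-$ denote weight parts along $Y$. We name the signs so that $E_1$ is the subobject on $X^+$. Then the negative part of $\mathbb T=\mathrm{RHom}(E,E)[1]$ is $\mathrm{RHom}(E_1z,E_2)[1]$.

It suffices to prove the formula for $\beta$ on $Y$, for every chart. Indeed, let $S\to\mathfrak M^2$ be given, with $S$ connected, and let $E$ take values in $[X_1/GL_r]$. The grading defines a cocharacter $\lambda$, with centraliser $L$. The space $S$ maps to an open substack $\mathfrak Y\subset\mathfrak M^2$ that is a union of components of $[X_1^\lambda/L]$.

Let $P$ be a highly connected product of Stiefel varieties on which $L$ acts freely. Apply the equivariant Jouanolou trick [Ho] to $X_1\times^LP$, and remove the unwanted fixed components by inverting an invariant function. This gives a chart for which $Y\to\mathfrak Y$ is a fibration with highly connected fibres.

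Hom spaces between bounded constructible complexes on $S$ lie in bounded degrees. So pullback to $S\times_{\mathfrak Y}Y$ is injective on the relevant Hom spaces once $P$ is sufficiently connected. The sign descends because the fibres are connected. It is independent of the chart because $\varphi$ has full support, so it depends only on $(\gamma_1,\gamma_2)$.

For any $X$ as in (K2), let
$$\nu_\pm:\varphi_Y\xrightarrow{\zeta_\pm}s_\pm^*i_\pm^!\varphi_X\longrightarrow\varphi_X|_Y.$$
These maps are invertible after inverting $z$, by Lemma 2.2. Put $\rho_X=\nu_-^{-1}\nu_+$.

**Lemma 4.1.**

(i) On a chart, $\nu_+=\pm e(T_h^-)\,j_{E_1,E_2}$ and $\nu_-=\pm e(T_h^+)\,j_{E_2,E_1}\circ\mathrm{flip}$.

(ii) On an invariant critical chart $X=\mathrm{Crit}(f)\subset U$, let $\mathrm{res}:\varphi_X|_Y\to\varphi_Y$ be induced by $\mathbb Q_U\to\mathbb Q_{U^0}$. Then $\mathrm{res}\circ\nu_+=\pm e(T_U^-)$ and $\mathrm{res}\circ\nu_-=\pm e(T_U^+)$. In particular, $\rho_X=\pm e\big((T_U-T_U^\vee)^-\big)$.

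*Proof.* (i) The inclusion $i_+$ factors as $X^+\xrightarrow{k}Z\xrightarrow{p}X$, where $Z=X\times_{\mathfrak M}\mathfrak F$. Both $X^+$ and $Z$ are smooth over $\mathfrak F$ (for $X^+$, see [De]). Their relative tangent bundles along $Y$ are $T_h^{\ge0}$ and $T_h$.

The complex $p^!\varphi_X$ is pulled back from $\mathfrak F$. Relative purity therefore identifies $k^!p^!\varphi_X\to k^*p^!\varphi_X$ along $Y$ with multiplication by $e(T_h^-)$. Under this identification $\zeta_+$ is the pullback of $\zeta$, by (K2). The counit for $i_+$ is the composite of the counits for $k$ and $p$. Restricting to $Y$ gives the first formula. The second follows by reversing the action.

(ii) By (K2) and naturality, $\mathrm{res}\circ\nu_+$ is obtained by applying $\phi_f$ to the Gysin map of $U^+\subset U$ followed by restriction to $U^0$. By the self-intersection formula this is $e(T_U^-)$. The same argument applies to $\nu_-$. ∎

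By (i), the formula for $\beta$ is equivalent to
$$\rho_X=\pm e(\kappa^-),\qquad \kappa=\mathbb T+T_h-T_h^\vee.\tag{2}$$

For a quiver with potential, we can take $X=\mathrm{Crit}(f)$ inside a chart $U$ of the smooth stack of representations of $Q$. Then $T_U-T_h=\mathrm{RHom}_Q(E,E)[1]$, and the lemma gives
$$\mathrm{res}\circ j_2=\pm e\big(\mathrm{RHom}_Q(E_1z,E_2)[1]\big).$$
This is the second assertion of Theorem 2. It remains to prove (2) in general. We may assume that $X$ is connected.

### 4.2 Presentations

A *presentation* of an affine d-critical $\mathbb G_m$-scheme $X$ consists of the following equivariant data:

- a smooth affine scheme $V$, with vector bundles $\mathcal E$ and $\mathcal K$;
- a section $g$ of $\mathcal E$ with zero scheme $X$;
- a function $f$ on $V$ representing the d-critical structure modulo $I_X^2$;
- maps $\psi:T_V\to\mathcal E^\vee$ and $r:\mathcal K\to\mathcal E^\vee$ satisfying
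$$df=\langle\psi(\cdot),g\rangle,\qquad\langle r(\cdot),g\rangle=0.\tag{3}$$

We require that, over $X$, the image $\Lambda$ of $(v,k)\mapsto(dg(v),\psi(v)+r(k))$ is a Lagrangian subbundle of the symplectic bundle $\mathcal E\oplus\mathcal E^\vee$. The *class* of the presentation is the equivariant K-theory class $T_V-T_V^\vee+\Lambda^\vee-\mathcal E$ on $X$.

**Lemma 4.2.** A chart has a presentation of class $\kappa$.

*Proof.* Lift $X$ equivariantly to a derived affine scheme $\mathbf X$, smooth over the derived moduli stack. The obstructions along the Postnikov tower lie in higher quasi-coherent cohomology of $[X/\mathbb G_m]$, which vanishes.

Write $\mathbf X=\operatorname{Spec}A$, where $A$ is semi-free with finitely many homogeneous generators in each degree. Put $V=\operatorname{Spec}A^0$. The generators of degrees $-1$ and $-2$ span $\mathcal E^\vee$ and $\mathcal K$. Their differentials define $g$ and $r$.

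A closed 2-form of degree $-1$ on $\mathbf X$ is exact [BBJ, §5]. So the pullback of the symplectic form is $d_{\rm dR}\eta$, for a cocycle $(f,\eta)\in A^0\oplus(\Omega_A^1)^{-1}$. We may take this cocycle of weight zero, with $f|_{X^{\rm red}}=0$.

Let $\xi_i$ be the generators of degree $-1$. Subtracting the coboundary of an element $\sum c_i\xi_i$ removes the terms in $d_{\rm dR}\xi_i$. Thus $\eta=\sum\xi_i\psi_i$, for one-forms $\psi_i$ on $V$. Up to sign, the cocycle condition is the first identity in (3). The class of $f$ modulo $I_X^2$ is the d-critical structure, by its construction [BBJ, BBBJ].

The cotangent complex of $\mathbf X$ has amplitude $[-2,0]$. On $X$ it is therefore $[\mathcal K'\to\mathcal E^\vee\to T_V^\vee]$, with $\mathcal K'$ a locally free quotient of $\mathcal K$. The cone of the map $\mathbb T_{\mathbf X}\to\mathbb L_{\mathbf X}[-1]$ defined by the 2-form is
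$$T_V\oplus\mathcal K'\xrightarrow{(dg,\ \psi+r)}\mathcal E\oplus\mathcal E^\vee\longrightarrow\mathcal K'^\vee\oplus T_V^\vee.$$
The second arrow is the transpose of the first, up to signs.

The form on the stack is nondegenerate, so the cohomology sheaves of this cone are $T_h,0,T_h^\vee$. These are locally free. Hence $\Lambda$ is a subbundle of half the rank, and $\Lambda=T_V+\mathcal K'-T_h$ in K-theory. Differentiating (3) shows that $\Lambda$ is isotropic. Finally, $T_V-\mathcal E+\mathcal K'^\vee=\mathbb T+T_h$, so the class is $\kappa$. ∎

### 4.3 A critical chart along the diagonal

**Proposition 4.3.** Suppose that $X$ has a presentation of class $\kappa$. Give $X\times Y$ the product d-critical structure. Then some invariant open neighbourhood of the diagonal $Y\subset X\times Y$ is an invariant critical chart $\mathrm{Crit}(f')\subset U$, with $U$ affine and
$$(T_U-T_U^\vee)^-|_Y=\kappa^-.$$

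*Proof.* The weight-zero parts of the data, restricted to $V^0$, give a presentation of $Y$. Take the product presentation of $X\times Y$, and from now on let $\mathcal E,\Lambda,g,f$ refer to it. Along the diagonal its class has negative part $\kappa^-$.

Let $\mathcal S$ be its symplectic bundle restricted to the diagonal, and put $\Xi=\mathcal E^\vee\subset\mathcal S$. The weight-zero part of $\mathcal S$ is the sum of two copies of one symplectic bundle. Define
$$\mathcal S_\pm=\mathcal S^\pm\oplus\{(v,\pm\sqrt{-1}\,v)\}.$$
These are complementary Lagrangian subbundles. Both $\Xi$ and $\Lambda$ split accordingly: $\Xi=\Xi_+\oplus\Xi_-$ and $\Lambda=\Lambda_+\oplus\Lambda_-$. In each case the minus part is the annihilator of the plus part.

*Stabilisation.* Put $N=\Xi_+\oplus\Lambda_+^\vee$. After replacing $V^0$ with an affine étale neighbourhood of $Y$, each weight summand of $N$ extends to $V^0$ [St]. So $N$ extends to $V\times V^0$. Replace this space by the total space of $N$, replace $\mathcal E$ by $\mathcal E\oplus N$, and add the tautological section to $g$.

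This is a presentation of the same scheme with the same class. It has $\Xi'=\Xi\oplus N^\vee$ and $\Lambda'=\Lambda\oplus N$. The splitting into plus and minus parts extends, with
$$\mathcal S'_+=\mathcal S_+\oplus\Lambda_+\oplus\Xi_+,\qquad \Xi'_+=\Xi_+\oplus\Lambda_+\oplus0,\qquad\Lambda'_+=\Lambda_+\oplus0\oplus\Xi_+.$$

*A common complement.* Since $Y$ is affine, there are equivariant retractions $p_\Xi:\mathcal S_+\to\Xi_+$ and $p_\Lambda:\mathcal S_+\to\Lambda_+$. The map
$$\mathcal S'_+\to\Xi_+\oplus\Lambda_+,\qquad(v,\lambda,\xi)\mapsto(p_\Xi v+\xi,\ p_\Lambda v+\lambda)$$
restricts to an isomorphism on both $\Xi'_+$ and $\Lambda'_+$. Its kernel is therefore complementary to both. The sum of this kernel and its annihilator in $\mathcal S'_-$ is a Lagrangian complement to both $\Xi'$ and $\Lambda'$.

*Correcting the function.* Drop the primes. A Lagrangian complement to $\mathcal E^\vee$ is the graph of $-q$, for an invariant symmetric form $q$ on $\mathcal E|_Y$. Extend $q$ invariantly to the affine ambient space, and put
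$$f'=f+\tfrac12q(g,g).$$
This represents the same d-critical structure. Identity (3) holds for $f'$ with a map $\psi'$ that equals $\psi+q\circ dg$ on the zero scheme of $g$.

The new Lagrangian is the image of $\Lambda$ under $(v,\xi)\mapsto(v,\xi+qv)$. By the choice of $q$, it projects isomorphically onto $\mathcal E^\vee$ along $Y$. Hence $\psi'+r$ is surjective on an invariant affine neighbourhood $U$ of $Y$.

By (3), the derivatives of $f'$ generate the ideal of $g$ on $U$. So $(U,f')$ is a critical chart. Since $\Lambda^\vee\cong\mathcal E$ along $Y$, the class of the presentation there is $T_U-T_U^\vee$. ∎

### 4.4 Proof of (2)

By Thom–Sebastiani compatibility, $\rho_{X\times Y}=\pm\rho_X\boxtimes1$. Proposition 4.3 and Lemma 4.1(ii) show that, on a neighbourhood of the diagonal $\delta:Y\to Y\times Y$, the map $\rho_X\boxtimes1$ is multiplication by a cohomology class $c$ with $\delta^*c=\pm e(\kappa^-)$.

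Apply $\delta^!$. Self-duality gives
$$\delta^!(\varphi_Y\boxtimes\varphi_Y)\cong R\mathcal Hom(\varphi_Y,\varphi_Y).$$
On this complex, $\rho_X\boxtimes1$ acts by composition with $\rho_X$, and $c$ acts by multiplication by $\delta^*c$. Evaluating both on the global section $\mathrm{id}_{\varphi_Y}$ gives $\rho_X=\pm e(\kappa^-)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

For $\gamma\ne0$, write $\mathfrak M_\gamma=[X/GL_r]$. Scalar automorphisms act faithfully on the associated vector bundle, so it has a summand of nonzero weight. A rational multiple of the first Chern class of that summand is a class $u$ as required.

By Theorem 2, $\beta$ equals $\tau$ plus terms of negative $z$-degree. Taking leading terms in Theorem 1(a) shows that $\tau$ is a symmetric sign rule compatible with the product.

The filtration $F$ is exhaustive. Indeed, for fixed $\gamma$ only finitely many components of the $\bar\Delta_k$ occur, and their targets are bounded below in cohomological degree. Since $\Delta_1(z)a$ is a polynomial with constant term $a$, we have $F_{-1}H=0$ and $F_0H=\mathbb Q$.

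Let $H_+$ be the sum of the nonzero classes in $H$, and put $\mathfrak p=F_1H\cap H_+$. For $a\in F_nH$, let $\sigma_k(a)$ be the term of $z$-degree $(n-k)/2$ in $\bar\Delta_ka$; it is zero if $n-k$ is odd. By definition of $F$, the map $\sigma=(\sigma_k)_k$ is injective on $F_nH/F_{n-1}H$. By Theorem 1(b), $\sigma_k(a)$ is $S_k$-invariant, where $S_k$ permutes the variables and acts on the tensor factors through $\tau$.

**Step 1: $\sigma$ is multiplicative.** Let $a\in F_nH$ and $b\in F_{n'}H$. Theorem 1(d) expresses $\bar\Delta_k(ab)$ as a sum over pairs of subsets with $I\cup J=\{1,\dots,k\}$. These record the nonzero slots of $\Delta_ka$ and $\Delta_kb$.

The term for $(I,J)$ has degree at most $(n+n'-|I|-|J|)/2$. So $ab\in F_{n+n'}H$, and only disjoint pairs contribute to $\sigma_k(ab)$. Therefore $\sigma(ab)$ is the $\tau$-shuffle product of $\sigma(a)$ and $\sigma(b)$.

**Step 2: each $\sigma_k(a)$ is a polynomial.** Identity (1) also holds for $\bar\Delta$. Take $l=2$. The left side has $z$-degree at most $(n-k)/2$. On the right, the expansion of $\sigma_{k+1}(a)$ is the part of total degree $(n-k-1)/2$. So each of its terms has $y$-degree at least $-1/2$, and hence at least $0$.

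A pole of $\sigma_{k+1}(a)$ along $z_i=z_{i+1}$ would give a term of negative $y$-degree. So there is no such pole. By symmetry there are no poles at all.

**Step 3: the coefficients of $\sigma_k(a)$ lie in $\mathfrak p^{\otimes k}$.** For any $l$, the right side of (1) has total degree at most $(n-k-l+1)/2$. The part of the left side of $z$-degree $(n-k)/2$ is $(1\otimes\bar\Delta_l(y)\otimes1)\sigma_k(a)$. Its $y$-degree is therefore at most $(1-l)/2$. This holds for every $l$ and every slot, which proves the claim.

We now have an injective algebra homomorphism
$$\sigma:\operatorname{gr}^FH\longrightarrow\bigoplus_k\big(\mathfrak p[z]^{\otimes k}\big)^{S_k}\cong\operatorname{Sym}_\tau(\mathfrak p[z]),$$
where $\mathfrak pz^t$ has filtration degree $2t+1$.

**Step 4: $\sigma$ is surjective.** For $a\in\mathfrak p$ we have $\sigma_1(a)=a$. For $k>1$, $\sigma_k(a)$ is a polynomial of negative degree, so it vanishes. The class $u(\bigoplus E_iz_i)$ has $z$-degree at most one. Theorem 1(d) therefore gives $u^ta\in F_{2t+1}H$ and $\sigma(u^ta)=az^t$. These elements generate the target.

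In particular $\operatorname{gr}^FH$ is $\tau$-commutative, so $[\mathfrak p,\mathfrak p]\subset\mathfrak p$.

**Step 5: $\mathfrak p=\mathfrak g$.** The inclusion $\mathfrak p\subset\mathfrak g$ follows from the degree bounds for $k=1,2$. Conversely, let $a\in\mathfrak g\cap F_nH$ with $n\ge2$. Then $\Delta_1(z)a=a$, so $\sigma_1(a)=0$. For $k\ge2$, the expansion of $\bar\Delta_k(z,y_1,\dots,y_{k-1})a$ is
$$(1\otimes\bar\Delta_{k-1}(y))\,\bar\Delta_2(z,0)a.$$
This contains only negative powers of $z$, so the polynomial $\sigma_k(a)$ vanishes. Thus $a\in F_{n-1}H$, and induction gives $a\in\mathfrak p$. This proves (a).

**Step 6: comparison with the perverse filtration.** We use the known PBW theorem in the following form.

**(P)** There is a good moduli space $\pi:\mathfrak M\to M$, on which the direct sum map is finite. For $\gamma\ne0$, the complex $\pi_*\varphi$ lies in perverse degrees at least $1$ on $M_\gamma$. Let $P_nH$ be the perverse filtration and $\mathfrak b=P_1H_+$ the BPS Lie algebra. The filtration is multiplicative. The algebra $\operatorname{gr}^PH$ is commutative for a sign rule depending on class and cohomological parity, and it is generated by the spaces $u^t\mathfrak b$, in degrees $2t+1$.

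This holds for symmetric quivers with potential [DM], with their convention that $0$ is the only critical value. It also holds for the 3-Calabi–Yau categories with commutative orientation data treated in [BDIKP].

We first show that $\mathfrak b\subset\mathfrak g$. Fix $\gamma=\gamma_1+\gamma_2$ with $\gamma_1\ne0$. Put $c=2$ if $\gamma_2\ne0$, and $c=1$ otherwise. Let $S$ be a sufficiently good Borel approximation to $\mathfrak M_{\gamma_1}\times\mathfrak M_{\gamma_2}$, and let $q:S\to M_\gamma$ be the direct sum map. By (P), the complex
$$K=q_*(\Phi(E_1)\otimes\Phi(E_2))$$
lies in perverse degrees at least $c$.

The map $S\times B\mathbb G_m\to M_\gamma$ defined by $E_1z\oplus E_2$ factors through $q$. For large $N$, the map $z^Nj_2^{-1}$ is a morphism in the unlocalised category. Pushing it forward shows that the coefficient of $z^t$ in $\Delta_2(z,0)$, evaluated on $S$, is induced by a morphism
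$$\pi_*\varphi\to K[-2t].$$
This morphism vanishes on ${}^p\tau_{\le1}\pi_*\varphi$ whenever $c+2t\ge2$. These vanishings say exactly that $\mathfrak b\subset\mathfrak g$.

By (P) and Steps 1 and 4, it follows that $P_nH\subset F_nH$. We obtain an algebra homomorphism
$$\operatorname{gr}^PH\to\operatorname{gr}^FH=\operatorname{Sym}_\tau(\mathfrak g[u]).$$
For nonzero homogeneous $b,b'\in\mathfrak b$, the product $b\cdot ub'$ is nonzero in the target. So the sign rule in (P) agrees with $\tau$ on $\mathfrak b[u]$.

Hence $\operatorname{gr}^PH$ is a quotient of $\operatorname{Sym}_\tau(\mathfrak b[u])$. The latter algebra injects into $\operatorname{Sym}_\tau(\mathfrak g[u])$, so $\operatorname{gr}^PH\to\operatorname{gr}^FH$ is injective.

Finally, let $a\in F_nH$ be nonzero, and let $n'$ be minimal with $a\in P_{n'}H$. If $n'>n$, the nonzero class of $a$ in $\operatorname{gr}^P_{n'}H$ would map to zero. So $n'\le n$. Thus $P=F$ and $\mathfrak b=\mathfrak g$. ∎

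## References

- [AB] M. Atiyah, R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984).
- [BBBJ] O. Ben-Bassat, C. Brav, V. Bussi, D. Joyce, *A 'Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications*, Geom. Topol. 19 (2015).
- [BBJ] C. Brav, V. Bussi, D. Joyce, *A Darboux theorem for derived schemes with shifted symplectic structure*, J. Amer. Math. Soc. 32 (2019).
- [BDIKP] C. Bu, B. Davison, A. Ibáñez Núñez, T. Kinjo, T. Pădurariu, *Cohomology of symmetric stacks*, arXiv:2502.04253.
- [Da] B. Davison, *The critical CoHA of a quiver with potential*, Q. J. Math. 68 (2017).
- [De] P. Descombes, *Hyperbolic localization in Donaldson–Thomas theory*, arXiv:2506.22400.
- [DM] B. Davison, S. Meinhardt, *Cohomological Donaldson–Thomas theory of a quiver with potential and quantum enveloping algebras*, Invent. Math. 221 (2020).
- [DoM] V. Dotsenko, S. Mozgovoy, *DT invariants from vertex algebras*, arXiv:2108.10338.
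- [Ho] M. Hoyois, *The six operations in equivariant motivic homotopy theory*, Adv. Math. 305 (2017), §2.
- [JKL] S. Jindal, Š. Kaubrys, A. Latyntsev, *Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts*, arXiv:2603.21707.
- [JN] S. Jindal, A. Neguț, *BPS Lie algebras, perverse filtrations and shuffle algebras*, arXiv:2604.00124.
- [KPS] T. Kinjo, H. Park, P. Safronov, *Cohomological Hall algebras for 3-Calabi–Yau categories*, arXiv:2406.12838.
- [MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).
- [St] The Stacks Project, Tag 07M5.
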